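\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{lmodern}
\usepackage{float}
\usepackage{tikz}
\usepackage{algpseudocode}
\usepackage[ruled]{algorithm}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A simple path to stable allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The stable allocation problem is a version of stable marriage in which vertices have real quotas and edges have real capacities. A better response raises the allocation on a blocking edge, while the two ends of that edge may give up allocation on edges they like less. Cseh and Skutella showed that, from any feasible allocation, such steps lead to a stable one in $O(|V|^2|E|)$ time.

We give a short, self-contained proof of their theorem. It rests on the fact that a better response may give up more than feasibility requires. With this freedom, the first phase of the algorithm, which carries most of the original proof, becomes a greedy procedure of at most $|E|$ steps. In the second phase, it lets us move a large amount around a cycle in a single lap. An example on four vertices shows that no polynomial bound holds without it.
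\end{abstract}

\section{Introduction}

In many two-sided markets, nobody assigns the participants to each other. Pairs form whenever both members gain, and older agreements are broken in the process. One would like to know whether such local changes can bring the market to rest, and how many of them are needed. We consider this question for markets in which the traded amounts are divisible.

\subsection{Stability in matching markets}

A matching is \emph{stable} if no two participants would both rather be with each other than keep their present positions. Gale and Shapley~\cite{GS} proved that every bipartite instance has such a matching. Ba\"iou and Balinski~\cite{BB} extended the model to \emph{stable allocations}, with real quotas and capacities, and gave a strongly polynomial algorithm for it. A faster one is due to Dean and Munshi~\cite{DM}. These algorithms are centralized: they choose their own starting point and may change many edges at once.

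\subsection{Better response steps in uncoordinated markets}

A \emph{path to stability} starts from a prescribed solution and satisfies one blocking pair at a time. Knuth~\cite{Knuth} observed that a careless choice of pairs can cycle. Roth and Vande Vate~\cite{RV} proved that a suitable choice always leads to a stable marriage, and Ackermann et al.~\cite{AGMRV} obtained short paths of best responses with a two-phase algorithm. Paths to stability are also known for solvable roommates instances~\cite{DMX} and for many-to-many markets~\cite{KU}.

Allocations were treated by Cseh and Skutella~\cite{CS}. Their main theorem gives a path of better responses in $O(|V|^2|E|)$ time for arbitrary real data. The first phase of their algorithm removes the blocking edges that a job prefers to an edge it already uses. It maintains a helper graph of blocking, possibly blocking and refusal edges, and augments along alternating walks in it. The analysis uses a two-level potential function and a case distinction for the ways in which the helper graph can change. The second phase is reduced to the first by adding a dummy job and exchanging the two sides. Our proof needs neither this first phase nor the reduction.

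\paragraph{Structure of the paper}
Section~\ref{sec:pre} contains the definitions and an example. Section~\ref{sec:main} contains the whole proof of the theorem and uses no outside result. Section~\ref{sec:rat}, which is not needed for that proof, derives the convergence results of~\cite{CS} for rational data.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Cseh and Skutella~\cite{CS} & this paper\\ \hline
Phase I & $O(|V||E|)$ walk augmentations & at most $|E|$ greedy steps\\
Phase II & Phase I on a modified instance & single steps and cycle shifts\\
time & $O(|V|^2|E|)$ & $O(|V|^2|E|)$\\ \hline
\end{tabular}
\caption{The two proofs}
\end{table}

Several ingredients are borrowed. The division into two phases, and the idea of measuring the first by the ranks that the jobs hold, come from~\cite{AGMRV,CS}. Our pushes are the steps of the unaccelerated second phase in~\cite{CS}. Following proposal and refusal pointers, and augmenting on their cycles, is the method of~\cite{BB,DM}. We count pushes in the manner of Goldberg and Tarjan~\cite{GT}; for preflows in stability problems, see Karzanov~\cite{Kar}. What we add is the use of generous refusals in Lemmas~\ref{lem:one} and~\ref{lem:steps}. They make the first phase immediate, and they turn each cycle augmentation into a short, explicit list of better responses.

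\section{Preliminaries}
\label{sec:pre}

\subsection{Stable allocations}

Let $G=(V,E)$ be a simple bipartite graph without isolated vertices. Its color classes are the \emph{jobs} $J$ and the \emph{machines} $M$. We are given quotas $q:V\to\mathbb{R}_{\ge0}$ and capacities $c:E\to\mathbb{R}_{\ge0}$. Each vertex $v$ orders its edges strictly, and $\rank_v(e)$ is the position of $e$ in this order, the best edge having rank~1.

\begin{definition}[allocation]
A function $x:E\to\mathbb{R}_{\ge0}$ is a (feasible) \emph{allocation} if $x(e)\le c(e)$ for all $e\in E$ and $x(v):=\sum_{e\ni v}x(e)\le q(v)$ for all $v\in V$.
\end{definition}

We write $\bar x(e)=c(e)-x(e)$ for the residual capacity and $\bar x(v)=q(v)-x(v)$ for the free quota. An edge is \emph{positive} if $x(e)>0$ and \emph{saturated} if $\bar x(e)=0$. A vertex is \emph{full} if $\bar x(v)=0$.

\begin{definition}[blocking edge, stable allocation]
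A vertex $v$ \emph{wants} an incident edge $e$ if $v$ is not full or prefers $e$ to one of its positive edges. An edge is \emph{blocking} if it is unsaturated and wanted by both of its ends. An allocation without blocking edges is \emph{stable}.
\end{definition}

\subsection{Better response steps for allocations}

We use the notion of a step from~\cite[Section~2.2]{CS}.

\begin{definition}[better response]
A \emph{better response} along a blocking edge $jm$ passes to a new allocation by increasing $x(jm)$. In the same step, each of $j$ and $m$ may \emph{refuse} allocation, that is, decrease $x$, on edges that it ranks below $jm$. No other value changes.
\end{definition}

Both ends compare outcomes lexicographically, so both gain from the step, however much they refuse on worse edges.

\subsubsection{Example for the role of refusals.}
The instance in Figure~\ref{fig:ex} is used in~\cite{CS} to show that best responses are slow. It also shows that any polynomial path must exploit large refusals.

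\begin{figure}[H]
\centering
\begin{tikzpicture}[vertex/.style={circle,draw}, lab/.style={circle,fill=white,inner sep=1.5pt}]
\node[vertex,label=left:{$N+1$}] (j1) at (0,2.4) {$j_1$};
\node[vertex,label=right:{$N$}] (j2) at (4,2.4) {$j_2$};
\node[vertex,label=left:{$N$}] (m1) at (0,0) {$m_1$};
\node[vertex,label=right:{$N$}] (m2) at (4,0) {$m_2$};
\draw (j1) -- node[lab,near start]{2} node[lab,near end]{1} (m1);
\draw (j2) -- node[lab,near start]{2} node[lab,near end]{1} (m2);
\draw[ultra thick] (j1) -- node[lab,near start]{1} node[lab,near end]{2} (m2);
\draw[ultra thick] (j2) -- node[lab,near start]{1} node[lab,near end]{2} (m1);
\end{tikzpicture}
\caption{Quotas stand next to the vertices and ranks on the edges. All capacities equal an integer $N\ge2$. Initially, $x=N$ on the thick edges and $x=0$ on the others.}
\label{fig:ex}
\end{figure}

Suppose that no machine ever refuses more than it gains in the same step. While both machines are full, only $j_1m_1$ and $j_2m_2$ can block. These are the last choices of their jobs, so the jobs refuse nothing and the machines stay full. With $a=x(j_1m_1)$ and $b=x(j_2m_2)$, the free quotas of $j_1$ and $j_2$ are $1-(a-b)$ and $a-b$. Hence $a\ge b$, and each step increases $a+b$ by at most~1. As long as $b<N$, there is a blocking edge, namely $j_2m_2$ if $a>b$ and $j_1m_1$ if $a=b$. So at least $2N$ steps are needed. Exchanging the two sides gives the same conclusion for refusals by jobs.

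\section{Real data -- a strongly polynomial algorithm}
\label{sec:main}

Running times below count arithmetic operations and comparisons.

\begin{theorem}[Cseh and Skutella~\cite{CS}]
\label{th:main}
Given an instance with real quotas and capacities and any allocation $x$, one can construct in $O(|V|^2|E|)$ time a sequence of better responses that starts at $x$ and ends at a stable allocation.
\end{theorem}

The proof has two phases. In the first, jobs move to better edges and abandon their worse ones. In the second, they use up their free quota, and no machine loses by it.

\subsection{First phase}

A blocking edge $jm$ is of \emph{type~I} if $j$ prefers it to one of its positive edges. As long as there is such an edge, we take one and let $j$ and $m$ refuse \emph{all} allocation on the edges they rank below $jm$. Since both wanted $jm$, both now have free quota. We complete the better response by raising $x(jm)$ by $\min\{\bar x(j),\bar x(jm),\bar x(m)\}>0$.

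\begin{lemma}
\label{lem:one}
Phase~I ends after at most $|E|$ steps.
\end{lemma}

\begin{proof}
Add up, over all jobs, the rank of the job's worst positive edge, counting 0 if it has none. The sum is an integer between 0 and $|E|$. A step along $jm$ makes $jm$ the worst positive edge of $j$, so the term of $j$ decreases. The other jobs can only lose allocation, so their terms do not increase. \qed
\end{proof}

\subsection{Second phase}

Call an edge $jm$ \emph{available} if it is unsaturated and $m$ wants it. The absence of blocking edges of type~I means that
\begin{equation}
\text{no job prefers an available edge to one of its positive edges.} \tag{$*$}
\end{equation}
A job is \emph{waiting} if it is not full and has an available edge. Under $(*)$, a full job wants none of its available edges, so the job of any blocking edge is waiting. It therefore suffices to preserve $(*)$ until no job is waiting.

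\subsubsection{Pointers.}
For a job $j$ with an available edge, let $p(j)$ be its best available edge. For a full machine $m$ with a positive edge, let $r(m)$ be its worst positive edge. This machine wants exactly the edges better than $r(m)$; in particular, $r(m)$ is not available. Define a digraph $D$ on $J$ by drawing an arc $j\to j'$ whenever $p(j)=jm$, the machine $m$ is full, and $r(m)=j'm$. Every job has at most one outgoing arc.

\subsubsection{Operations.}
As long as there is a waiting job, take any such job $j$ and apply one of two operations.

\smallskip\noindent\emph{Push, if $j$ lies on no cycle of $D$.} Let $p(j)=jm$. If $m$ is not full, raise $x(jm)$ by $\min\{\bar x(j),\bar x(jm),\bar x(m)\}$. If $m$ is full, raise $x(jm)$ and lower $x(r(m))$ by $\min\{\bar x(j),\bar x(jm),x(r(m))\}$.

\smallskip\noindent\emph{Shift, if $j$ lies on a cycle $j=j_1\to\dots\to j_k\to j_{k+1}=j$ of $D$.} Write $p_i=p(j_i)=j_im_i$ and $r_i=r(m_i)=j_{i+1}m_i$. The machines $m_i$ are distinct, since $m_i$ determines $j_{i+1}$. No $p_i$ is among $r_1,\dots,r_k$, since $p_i$ is available. Raise every $x(p_i)$ and lower every $x(r_i)$ by
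\[
A=\min_{1\le i\le k}\min\{\bar x(p_i),\,x(r_i)\}>0 .
\]

\begin{lemma}
\label{lem:steps}
A push is a better response. A shift can be carried out by at most $k+1$ better responses.
\end{lemma}

\begin{proof}
The first claim holds because $j$ has free quota, $p(j)$ is available, and a full $m$ prefers $p(j)$ to $r(m)$. For the second, let $\varepsilon=\min\{A,\bar x(j_1)\}>0$ and proceed as follows.
\begin{enumerate}
\item Raise $x(p_1)$ by $\varepsilon$, while $m_1$ refuses the whole amount $A$ on $r_1$.
\item For $i=2,\dots,k$ in turn, raise $x(p_i)$ by $A$, while $m_i$ refuses $A$ on $r_i$.
\item If $\varepsilon<A$, raise $x(p_1)$ by the remaining $A-\varepsilon$.
\end{enumerate}
By the choice of $A$, all values stay between 0 and their capacities. In each step the job has enough free quota: in the first by the choice of $\varepsilon$, and later because it has just lost $A$. In steps 1 and 2, the machine $m_i$ prefers $p_i$ to the positive edge $r_i$ and refuses at least as much as it gains. In step 3, the machine $m_1$ still has free quota $A-\varepsilon$ from step~1. Thus every step raises a blocking edge and yields an allocation. \qed
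\end{proof}

From now on we only look at the allocations between complete operations.

\begin{lemma}
\label{lem:inv}
An operation keeps full machines full, makes no new edge available, and preserves $(*)$.
\end{lemma}

\begin{proof}
A machine that is not full already wants all its edges. A full machine can only move allocation from its worst positive edge to a better one, so it stays full and wants no new edge. Any edge that loses allocation is some $r(m)$, which $m$ wants neither before nor after the operation. Hence no edge becomes available. Finally, the only edge that can become positive at a job $j$ is $p(j)$, and $j$ prefers no available edge to it. \qed
\end{proof}

\subsubsection{Running time.}
Call an operation \emph{critical} if it saturates an edge, empties an edge, or makes a machine full.

\begin{lemma}
\label{lem:count}
There are at most $2|E|+|M|$ critical operations, and at most $|J|^2$ non-critical operations occur in a row.
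\end{lemma}

\begin{proof}
Only available edges are raised. An edge that has just been saturated or emptied is unavailable, and by Lemma~\ref{lem:inv} it is never raised again. So each edge is saturated at most once and emptied at most once. By the same lemma, each machine becomes full at most once.

Every shift is critical. A non-critical operation is therefore a push by a job $j$ on no cycle, and its amount is $\bar x(j)$, so $j$ stops waiting. It changes neither the set of full machines, nor their edges $r(m)$, nor the set of available edges. Hence $D$ stays the same. Let $d(j)$ be the number of jobs reachable from $j$ in $D$, including $j$. The only job that can start waiting is the successor $j'$ of $j$, if there is one, and $d(j')<d(j)$ because $j$ is on no cycle. So the sum of $d$ over the waiting jobs decreases. This sum is an integer between 0 and $|J|^2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
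By Lemmas~\ref{lem:one} and~\ref{lem:count}, both phases end. By Lemma~\ref{lem:inv}, the final allocation satisfies $(*)$, and as no job is waiting, it is stable. By Lemma~\ref{lem:steps}, it has been reached by better responses.

A step of Phase~I can be found and executed in $O(|V|+|E|)$ time, which is $O(|V|^2)$. At the start of Phase~II and after each critical operation, we compute from scratch the pointers, the cycles of $D$ and the list of waiting jobs, again in $O(|V|^2)$ time. A critical operation takes $O(|V|)$ time. A non-critical one takes constant time, including the update of the list and of the values $x(v)$. By Lemmas~\ref{lem:one} and~\ref{lem:count}, the total is $O(|V|^2|E|)$. \qed
\end{proof}

\begin{algorithm}[H]
\renewcommand{\thealgorithm}{}
\caption{Better responses leading to a stable allocation}
\begin{algorithmic}
\While{some edge $jm$ is blocking of type~I}
  \State $j$ and $m$ refuse everything they rank below $jm$; raise $x(jm)$ as far as possible
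\EndWhile
\While{some job $j$ is waiting}
  \State shift if $j$ lies on a cycle of $D$, and push otherwise
\EndWhile
\end{algorithmic}
\end{algorithm}

In Figure~\ref{fig:ex}, Phase~I has nothing to do, and the waiting job $j_1$ lies on the cycle $j_1\to j_2\to j_1$. Here $A=N$ and $\varepsilon=1$. First $x(j_1m_1)$ rises to 1 and $m_1$ drops $j_2$ entirely. Then $x(j_2m_2)$ rises to $N$ and $m_2$ drops $j_1$. At last $x(j_1m_1)$ rises to $N$. The allocation is stable after three steps instead of $2N$.

\begin{remark}
If we always take a waiting job with the largest $d(j)$, the path has only $O(|V||E|)$ steps. Indeed, during a run of non-critical pushes, the largest $d$-value of a waiting job does not increase, and a job can start waiting only through a push by a job with a larger $d$-value. So each job pushes at most once in the run.
\end{remark}

\section{Best and better responses with rational data}
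\label{sec:rat}

In a \emph{best response}, a job raises its best blocking edge as far as a better response allows, and both ends refuse only what feasibility requires, worst edges first. By the example, a path of best responses may have to be exponentially long in the input size.

Suppose that the quotas, the capacities and the initial values are integer multiples of some $\delta>0$, and admit only steps that keep the values so. Then there are finitely many allocations. A \emph{random} better (best) response process is a Markov chain on them that gives positive probability to every admitted better (best) response. For best responses, the proof below follows the idea in~\cite{CS}.

\begin{theorem}[Cseh and Skutella~\cite{CS}]
For rational data, random better responses and random best responses both reach a stable allocation with probability one.
\end{theorem}

\begin{proof}
As the chains are finite, it suffices to find a path to stability from every state. The algorithm of Section~\ref{sec:main} uses only sums, differences and minima, so it provides an admitted path of better responses.

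For best responses, first let jobs with a blocking edge of type~I move. The best blocking edge $jm$ of such a job is also of type~I. Assign to each job the pair formed by the rank and the value of its worst positive edge, or $(0,0)$ if it has none. No step increases any of these pairs lexicographically. If $j$ refuses something, its pair decreases. Otherwise $m$ improves lexicographically and the other machines are unaffected. So $(*)$ holds after finitely many steps.

Under $(*)$, a best response of $j$ raises $p(j)$ without any refusal by $j$, and it amounts to a series of pushes along that edge. The proof of Lemma~\ref{lem:inv} applies whether or not $j$ is on a cycle, so $(*)$ persists. Each step now improves one machine and leaves the others unaffected, and so the process ends. \qed
\end{proof}

\section*{Conclusion and open questions}

Once agents may refuse more than they must, a strongly polynomial path to a stable allocation comes from a greedy first phase, followed by pushes and cycle shifts. Started from the zero allocation, the argument also proves that stable allocations exist.

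We have not tried to minimize the length of the path. Our bound is $O(|V||E|)$, while $|E|$ steps are necessary if all edges start empty and have to end saturated. It would also be interesting to know whether generous refusals help with stable flows, where the natural extension of the two-phase method fails~\cite{CS}.

\end{document}
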